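\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{conj}{Conjecture}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\def\RR{\mathbb{R}}
\def\PP{\mathcal{P}}

\begin{document}

\title[Isoperimetry for Sums of Gaussians]{The Isoperimetric Problem for Sums of Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Ca\~nete, Miranda and Vittone that half-spaces are isoperimetric in $\RR^n$ for a sum of Gaussians with collinear centers. It is true for two Gaussians, with any weights, and for three Gaussians with equal weights. It is false for any larger number. We also prove it for equally spaced sums with equal weights and for strictly log-concave sums, and we determine the symmetric sums for which it holds.
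\end{abstract}
\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f$ be a smooth positive probability density on $\RR^n$. The weighted volume and perimeter of a set $E \subset \RR^n$ are
$$\Vol(E) = \int_E f \, d\mathcal{H}^n \qquad \text{and} \qquad \Per(E) = \int_{\partial E} f \, d\mathcal{H}^{n-1},$$
where $\partial E$ is the reduced boundary. All sets in this article have locally finite perimeter (see \cite{maggi}), and sets that differ by a null set are identified. An \emph{isoperimetric region} is a set which has the least perimeter among all sets of its volume $v \in (0,1)$.

If $f$ is a Gaussian, then half-spaces are isoperimetric, by the theorem of Sudakov and Tsirelson \cite{st} and Borell \cite{borell}. What happens if $f$ is a sum of Gaussians? Write points of $\RR^n$ as $(x,y) \in \RR \times \RR^{n-1}$, let $\varphi$ be the standard Gaussian density on $\RR$, and consider
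\begin{equation}\label{eq:density}
f(x,y) = h(x) \, \frac{e^{-|y|^2/2}}{(2\pi)^{(n-1)/2}}, \qquad h(x) = \sum_{i=1}^N p_i \, \varphi(x - c_i).
\end{equation}
Here $N \geq 2$, the \emph{centers} satisfy $c_1 < \dots < c_N$, and the \emph{weights} $p_i$ are positive with sum $1$. The terms have a common variance, which we have scaled to be $1$. We call $\{x < t\}$ and $\{x > t\}$ \emph{vertical half-spaces}. Let $F$ be the distribution function of $h$, and put
$$J = h \circ F^{-1}, \qquad J(0) = J(1) = 0.$$
The two vertical half-spaces of volume $v$ then have perimeters $J(v)$ and $J(1-v)$.

In response to a question of Brancolini, Ca\~nete, Miranda and Vittone \cite[Question 6]{cmv} proposed the following; see also \cite{bdlz} and \cite{liehr}.

\begin{conj}[Sum of Gaussians Conjecture]\label{conj:main}
For the density \eqref{eq:density} and any volume, some vertical half-space is isoperimetric.
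\end{conj}

Our first two theorems decide Conjecture \ref{conj:main} for every $N$. With arbitrary weights it holds exactly when $N = 2$, and with equal weights it holds exactly when $N \leq 3$.

\begin{thm}[Vertical Half-Spaces are Isoperimetric]\label{thm:main}
Let $n \geq 1$, and suppose that one of the following holds:
\begin{enumerate}
\item $N = 2$;
\item $N = 3$ and the weights are equal;
\item the weights are equal and the centers are equally spaced;
\item $(\log h)'' < 0$ on $\RR$.
\end{enumerate}
Then, for every $v \in (0,1)$, the least perimeter of a set of volume $v$ is $\min\{J(v), J(1-v)\}$, and only vertical half-spaces attain it. In particular, this is so for any $N$ and any weights if $c_N - c_1 \leq 2$.
\end{thm}

\begin{thm}[Counterexamples]\label{thm:counter}
\leavevmode
\begin{enumerate}
\item For every $n \geq 1$ and $N \geq 4$, there are a density \eqref{eq:density} with equal weights and a volume for which no half-space is isoperimetric.
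\item For every $n \geq 2$ and $N \geq 3$, there are a density \eqref{eq:density} and a volume for which no isoperimetric region is bounded by a family of parallel hyperplanes. If $N \geq 5$, then the weights can be taken to be equal.
\end{enumerate}
\end{thm}

The second part shows that the conjecture cannot be repaired by allowing unions of slabs. When the sum is symmetric, there is an exact criterion, and it does not depend on $n$.

\begin{thm}[Symmetric Sums]\label{thm:symmetric}
Let $n \geq 1$ and suppose that $h$ is even. Vertical half-spaces are isoperimetric for all volumes if and only if
\begin{equation}\label{eq:subadditive}
J(\alpha + \beta) \leq J(\alpha) + J(\beta) \qquad \text{for all } \alpha, \beta \geq 0 \text{ with } \alpha + \beta \leq 1.
\end{equation}
In that case, every isoperimetric region has the form $A \times \RR^{n-1}$.
\end{thm}

The log-concave case of Theorem \ref{thm:main} comes from a general fact about product measures. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

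\begin{thm}[Splitting of Isoperimetric Regions]\label{thm:splitting}
Let $\mu_1 = e^{-V_1} dx$ and $\mu_2 = e^{-V_2} dy$ be probability measures on $\RR^k$ and $\RR^l$, with $V_1$ and $V_2$ smooth. Suppose that, at all points,
$$0 < \nabla^2 V_1 < \Id \qquad \text{and} \qquad \nabla^2 V_2 \geq \Id.$$
Then the isoperimetric regions of $\mu_1 \otimes \mu_2$ are exactly the sets $A \times \RR^l$, where $A$ is an isoperimetric region of $\mu_1$.
\end{thm}

By Theorem \ref{thm:counter}, the hypothesis $\nabla^2 V_1 > 0$ cannot simply be dropped. We do not determine the shape of the minimizers in Theorem \ref{thm:counter}, and we do not have a criterion like \eqref{eq:subadditive} for all non-symmetric sums.

We prove the first three cases of Theorem \ref{thm:main} by applying the Gaussian isoperimetric inequality to each term of the sum, and then using a majorization argument to compare the result with a half-space. Theorems \ref{thm:symmetric} and \ref{thm:splitting} use symmetrization in products, as in Ros \cite{ros}, together with the variation of the boundary under translations. Translations were used in this way for the Gaussian and its log-concave perturbations in \cite{mr}, \cite{bbj} and \cite{rosales}. For Theorem \ref{thm:symmetric}, we symmetrize until the boundary is a plane curve and then exploit the equation satisfied by that curve, a scheme used for radial densities in \cite{chambers}.

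Conjecture \ref{conj:main} has been studied before for $N = 2$. Berry, Dannenberg, Liang and Zeng \cite{bdlz} proved it for $n = 1$ and equal weights. In the plane, they showed that vertical lines are the only lines which can be isoperimetric. The closest work to ours is that of Liehr \cite{liehr}, who found the Cheeger sets of a sum of two Gaussians in every dimension. He combined the Gaussian isoperimetric inequality with the shift inequality of Kuelbs and Li \cite{kl}, and we use the same two tools. He obtained the sharp perimeter bound for those sets which contain at least half of one Gaussian and at most half of the other.

On the line, half-lines are isoperimetric for log-concave densities by a theorem of Bobkov \cite{bobkov}, and the criterion \eqref{eq:subadditive} is due to Bobkov and Houdr\'e \cite{bh}. The stability of half-spaces for product measures was studied by Barthe, Bianchini and Colesanti \cite{bbc}. Rosales \cite{rosales} solved the isoperimetric problem for the densities \eqref{eq:density} with $h$ replaced by a function satisfying $(\log h)'' \leq -1$. Sums of Gaussians satisfy the opposite inequality.

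%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure of Proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section collects the known results that we need, states four lemmas, and deduces the theorems from them.

For a probability measure $\lambda$ with a smooth positive density, $\Per_\lambda$ denotes the weighted perimeter, and $\PP_\lambda(v)$ denotes the infimum of $\Per_\lambda$ over sets of measure $v$. Let $\gamma_l$ be the standard Gaussian measure on $\RR^l$, let $\Phi$ be the distribution function of $\varphi$, and put
$$I = \varphi \circ \Phi^{-1}, \qquad I(0) = I(1) = 0.$$
We have $I'(\Phi(z)) = -z$. Thus $I$ is strictly concave and symmetric about $1/2$, the ratio $I(s)/s$ is strictly decreasing, and $I(s)/s \to \infty$ as $s \to 0$. The Gaussian isoperimetric inequality says that $\PP_{\gamma_l} = I$. More generally, Bakry and Ledoux \cite{bl} proved that $\PP_\lambda \geq I$ whenever $\lambda = e^{-W} dy$ with $\nabla^2 W \geq \Id$.

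Throughout, $\mu = h \, dx$ and $V = -\log h$. The following facts are checked in the Appendix (Lemma \ref{lem:hessian}):
\begin{equation}\label{eq:facts}
1 - \frac{(c_N - c_1)^2}{4} \leq V'' < 1, \qquad J J'' = -V'' \circ F^{-1}, \qquad J < I \text{ on } (0,1).
\end{equation}
The first inequality is strict if $N \geq 3$.

The next theorem gathers the standard properties of minimizers. Regularity is proved in \cite{morgan}, and the variation formulas in \cite[Section 3]{rcbm}. Existence and the cutoff functions can be found in \cite[Sections 2 and 3]{rosales}, where the last property is called null weighted capacity.

\begin{thm}[Properties of Minimizers]\label{thm:known}
Let $e^{-W}$ be a smooth bounded probability density on $\RR^n$. Isoperimetric regions of every volume exist. The boundary of such a region is a smooth embedded hypersurface $\Sigma$, together with a closed set of Hausdorff dimension at most $n-8$. Let $\nu$ be the outward unit normal of $\Sigma$, let $B$ be its second fundamental form, and let $\sigma = e^{-W} \mathcal{H}^{n-1}|_\Sigma$. Then:
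\begin{enumerate}
\item $\operatorname{div}_\Sigma \nu - \nabla W \cdot \nu$ is constant on $\Sigma$.
\item For all $u \in C_c^\infty(\Sigma)$ with $\int u \, d\sigma = 0$,
$$Q(u) := \int_\Sigma \Big( |\nabla_\Sigma u|^2 - \big(|B|^2 + \nabla^2 W(\nu,\nu)\big) u^2 \Big) \, d\sigma \geq 0.$$
\item There are $\eta_j \in C_c^\infty(\Sigma)$ with $0 \leq \eta_j \leq 1$, such that $\eta_j \to 1$ pointwise and $\int |\nabla_\Sigma \eta_j|^2 \, d\sigma \to 0$.
\end{enumerate}
\end{thm}

We also use symmetrization with respect to a model measure \cite{ros}. The version for sets of finite perimeter is proved in the Appendix.

\begin{thm}[Symmetrization]\label{thm:symmetrization}
Let $\mu_1$ and $\mu_2$ be probability measures on $\RR^k$ and $\RR^l$ with smooth positive densities. Let $(\lambda, G, K)$ be either $(\gamma_1, \Phi, I)$ or $(\mu, F, J)$, and suppose that $\PP_{\mu_2} \geq K$. Given $E \subset \RR^k \times \RR^l$, put
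$$m(x) = \mu_2\{ y : (x,y) \in E \}, \qquad E^\star = \{ (x,t) \in \RR^k \times \RR : G(t) < m(x) \}.$$
Then $(\mu_1 \otimes \lambda)(E^\star) = (\mu_1 \otimes \mu_2)(E)$ and $\Per_{\mu_1 \otimes \lambda}(E^\star) \leq \Per_{\mu_1 \otimes \mu_2}(E)$.
\end{thm}

We now come to the four lemmas. Let $\gamma^i$ be the standard Gaussian measure on $\RR^n$ centered at $(c_i, 0)$. For a set $E$ with $0 < \Vol(E) < 1$, define
$$z_i = \Phi^{-1}(\gamma^i(E)).$$
Arrange these numbers in nondecreasing order as $u_1 \leq \dots \leq u_N$, and let $q_1, \dots, q_N$ be the weights $p_i$ in the same order. We call $(u,q)$ the \emph{list} of $E$, and the differences $u_{k+1} - u_k$ its \emph{gaps}. Both volume and perimeter are linear in the density. The Gaussian isoperimetric inequality therefore gives
\begin{equation}\label{eq:termwise}
\Vol(E) = \sum_k q_k \Phi(u_k), \qquad \Per(E) \geq \sum_k q_k \varphi(u_k),
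\end{equation}
with equality if $E$ is a half-space. The first lemma says that a vertical half-space has the largest gaps, and the second says that large gaps make the lower bound small.

\begin{lem}[Gap Lemma]\label{lem:gap}
Assume one of the hypotheses (1), (2), (3) of Theorem \ref{thm:main}, and let $E$ have list $(u,q)$. Then there is a vertical half-space of the same volume whose list $(w,q)$ has the same weights and satisfies
\begin{equation}\label{eq:gaps}
u_{k+1} - u_k \leq w_{k+1} - w_k \qquad \text{for } 1 \leq k < N.
\end{equation}
If $u = w$, then $E$ is a vertical half-space.
\end{lem}

\begin{lem}[Spreading Lemma]\label{lem:spreading}
Let $q_1, \dots, q_N > 0$, and let $u$ and $w$ be nondecreasing sequences which satisfy \eqref{eq:gaps}. If $\sum q_k \Phi(u_k) = \sum q_k \Phi(w_k)$, then
$$\sum q_k \varphi(u_k) \geq \sum q_k \varphi(w_k),$$
with equality only if $u = w$.
\end{lem}

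The third lemma contains all the information that we take from the first and second variation.

\begin{lem}[Translation Lemma]\label{lem:translation}
In the setting of Theorem \ref{thm:known}, suppose that $\nabla^2 W$ is bounded. Then, for every isoperimetric region, the bilinear form
$$M(e,e') = \int_\Sigma (\nu \cdot e) \, \nabla^2 W(\nu, e') \, d\sigma, \qquad e, e' \in \RR^n,$$
is symmetric, and it is not positive definite on any two-dimensional subspace.
\end{lem}

For the density \eqref{eq:density} with $n \geq 2$, the symmetry of $M$ says that
\begin{equation}\label{eq:torque}
\int_\Sigma \big(1 - V''(x)\big) \, \nu_1 \nu_j \, d\sigma = 0 \qquad \text{for } 2 \leq j \leq n.
\end{equation}
The factor $1 - V''$ is positive, by \eqref{eq:facts}.

The last lemma is the source of the curved minimizers.

\begin{lem}[Neck Lemma]\label{lem:neck}
Let $n = 2$ and $N = 3$, fix weights with $p_2 < \min\{p_1, p_3\}$, and let the centers be $-2R$, $0$, $2R$. Fix $0 < t < p_2/4$. If $R$ is large enough, then the half-strip
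$$U = (-R, R) \times \big(-\infty, \Phi^{-1}(t)\big)$$
satisfies $\Per(U) < \PP_\mu(\Vol(U))$.
\end{lem}

We can now prove the theorems.

\begin{proof}[Proof of Theorem \ref{thm:splitting}]
Suppose first that $l = 1$ and $\mu_2 = \gamma_1$, and let $E$ be isoperimetric of volume $v$. Write $\nu = (\xi, u) \in \RR^k \times \RR$, and put $S = \nabla^2 V_1(x)$. We claim that $u \equiv 0$. Assume that this fails, and define
$$b = \int_\Sigma u^2 \, d\sigma > 0, \qquad a = \int_\Sigma S\xi \cdot \xi \, d\sigma, \qquad \omega = \int_\Sigma u \, \xi \, d\sigma \in \RR^k.$$
Let $e = e_{k+1}$. For $1 \leq i \leq k$ we have
$$M(e,e) = b, \qquad M(e_i, e) = \omega_i, \qquad M(e, e_i) = \int_\Sigma u \, (S\xi)_i \, d\sigma,$$
and $\sum_{i \leq k} M(e_i,e_i) = a$. By the Translation Lemma, $M$ is symmetric, so
$$\omega = \int_\Sigma u \, S\xi \, d\sigma.$$
Moreover, $M$ is not positive definite on the span of $e$ and $e_i$, so $b \, M(e_i,e_i) \leq \omega_i^2$. Summing over $i$ gives $ab \leq |\omega|^2$.

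If $a > 0$, then $\omega \neq 0$. The Cauchy--Schwarz inequality and the bounds $0 < S < \Id$ then give
$$|\omega|^4 = \Big( \int_\Sigma u \, S\xi \cdot \omega \, d\sigma \Big)^2 \leq a \int_\Sigma u^2 \, S\omega \cdot \omega \, d\sigma < ab \, |\omega|^2 \leq |\omega|^4,$$
which is impossible. Hence $a = 0$, and so $\xi \equiv 0$. This means that $E = \RR^k \times D$ for some $D \subset \RR$. Thus $\Per(E) \geq I(v)$, and the half-space $\{y < \Phi^{-1}(v)\}$ is isoperimetric as well. For this half-space, Theorem \ref{thm:known}(2) says that
$$\int g^2 \, d\mu_1 \leq \int |\nabla g|^2 \, d\mu_1 \qquad \text{whenever } \int g \, d\mu_1 = 0.$$
A log-concave density decays exponentially, so by truncation we may take $g = x_1 - \int x_1 \, d\mu_1$. This gives $\int g^2 \, d\mu_1 \leq 1$. Since $\nabla V_1$ grows at most linearly, we may also integrate by parts to obtain
$$1 = \Big( \int g \, \partial_1 V_1 \, d\mu_1 \Big)^2 \leq \int (\partial_1 V_1)^2 \, d\mu_1 = \int \partial_1^2 V_1 \, d\mu_1 < 1.$$
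This contradiction proves that $u \equiv 0$. Therefore $E = A \times \RR$ for some $A$, and in particular $\PP_{\mu_1 \otimes \gamma_1} = \PP_{\mu_1}$.

Now let $\mu_2$ be general, and let $E$ be isoperimetric of volume $v$. Since $\PP_{\mu_2} \geq I$, we may apply Theorem \ref{thm:symmetrization} with $\lambda = \gamma_1$. Comparing $E$ with cylinders, we get
$$\PP_{\mu_1}(v) = \PP_{\mu_1 \otimes \gamma_1}(v) \leq \Per_{\mu_1 \otimes \gamma_1}(E^\star) \leq \Per_{\mu_1 \otimes \mu_2}(E) \leq \PP_{\mu_1}(v).$$
Hence $E^\star$ is isoperimetric, and by the first part $E^\star = A \times \RR$ with $A$ isoperimetric for $\mu_1$. So $m$ is the indicator function of $A$, and $E = A \times \RR^l$. The same chain shows that $\PP_{\mu_1 \otimes \mu_2} = \PP_{\mu_1}$, so that every such cylinder is isoperimetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In cases (1), (2) and (3), let $E$ be any set of volume $v$, and let $H$ be the half-space given by the Gap Lemma. By \eqref{eq:termwise} and the Spreading Lemma,
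$$\Per(E) \geq \sum q_k \varphi(u_k) \geq \sum q_k \varphi(w_k) = \Per(H).$$
If equality holds, then $u = w$, and so $E$ is a vertical half-space.

In case (4), we have $0 < V'' < 1$. By Theorem \ref{thm:splitting}, every isoperimetric region is $A \times \RR^{n-1}$ with $A$ isoperimetric for $\mu$. The set $A$ is a locally finite union of intervals. Suppose that it has two consecutive boundary points $F^{-1}(\alpha)$ and $F^{-1}(\beta)$. For small $\tau$, moving them to $F^{-1}(\alpha + \tau)$ and $F^{-1}(\beta + \tau)$ preserves the volume. Their contribution to the perimeter becomes $J(\alpha + \tau) + J(\beta + \tau)$. By \eqref{eq:facts}, this is a strictly concave function of $\tau$, so it has no local minimum at $0$. Hence $A$ is a half-line.

Finally, if $c_N - c_1 \leq 2$, then either $N = 2$ or, by the strict form of \eqref{eq:facts}, we are in case (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
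Here $J(v) = J(1-v)$. To see that \eqref{eq:subadditive} is necessary, compare a vertical half-space of volume $\alpha + \beta$ with the disjoint union of two vertical half-spaces of volumes $\alpha$ and $\beta$.

Conversely, assume \eqref{eq:subadditive}. We first recall why $\PP_\mu = J$. The $1$-periodic extension of $J$ is even, and it is subadditive on all of $\RR$: if $\alpha, \beta \in [0,1]$ have sum greater than $1$, apply \eqref{eq:subadditive} to $1 - \alpha$ and $1 - \beta$. For $A \subset \RR$, the measure of $A \cap (-T,T)$ is a signed sum of the values of $F$ at the boundary points of this set. Hence
$$J\big(\mu(A \cap (-T,T))\big) \leq \Per_\mu(A) + h(-T) + h(T),$$
and we let $T \to \infty$. This proves the theorem for $n = 1$.

Let $n \geq 2$, let $E$ be isoperimetric of volume $v$, and let $m(x)$ be the Gaussian measure of the section of $E$ over $x$. We apply Theorem \ref{thm:symmetrization} twice. Symmetrizing in $y$ gives the planar set
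$$E^\star = \{ (x,t) : \Phi(t) < m(x) \}.$$
Since $\PP_\mu = J$, we may then symmetrize in $x$, which gives
$$E^{\star\star} = \{ (x,t) : F(x) < \ell(t) \}, \qquad \ell(t) = \mu\{ x : m(x) > \Phi(t) \}.$$
The product of a planar set with $\RR^{n-2}$ is a competitor for $E$. It follows that $E^{\star\star}$ is isoperimetric in the plane and has the same perimeter as $E$.

The indicator function of $E^{\star\star}$ is nonincreasing in both variables, so $\nu_1 \geq 0$ and $\nu_2 \geq 0$ on its boundary. By \eqref{eq:torque}, $\nu_1 \nu_2 \equiv 0$. The boundary is smooth, so each of its components is a line, with outward normal $e_1$ or $e_2$. These lines are disjoint, hence parallel, and so they all have the same outward normal. Thus there is only one of them. It is not horizontal, because $I(v) > J(v)$. Therefore $E^{\star\star}$ is a vertical half-plane, and $\Per(E) = J(v)$.

It also follows that $\ell$ is constant. So $m$ takes only the values $0$ and $1$ almost everywhere, which means that $E = A \times \RR^{n-1}$.
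\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For (1), fix $c_2, \dots, c_{N-1}$ in $[-1,1]$, and let $c_1 = -2R$ and $c_N = 2R$. As $R \to \infty$, the perimeter of the slab $\{|x| < R\}$ tends to $0$, and its volume $v$ tends to $(N-2)/N$. This limit lies strictly between $1/N$ and $1 - 1/N$.

Consider a half-space $\{X \in \RR^n : X \cdot \theta < s\}$ of volume $v$, where $|\theta| = 1$. For this set, $z_i = s - c_i \theta_1$. Hence $|z_i - s| \leq 1$ for $1 < i < N$, and $s$ lies between $z_1$ and $z_N$. Consequently,
$$v \leq \frac{1}{N} + \Phi(s+1) \qquad \text{and} \qquad 1 - v \leq \frac{1}{N} + \Phi(1-s).$$
So $|s|$ is bounded independently of $\theta$ and of large $R$. The perimeter of the half-space is at least $\varphi(|s|+1)/N$, which exceeds that of the slab when $R$ is large.

For (2), apply the Neck Lemma with weights $(2/5, 1/5, 2/5)$ if $N \leq 4$, and with weights $(2/N, 1/N, (N-3)/N)$ if $N \geq 5$. Fix the resulting $R$, $h$ and $U$. Now split the outer terms of $h$ into terms with distinct centers, each within $\delta$ of the original center, so that there are $N$ terms in all. If $N \geq 5$, give each of them weight $1/N$. The new density $h_\delta$ tends to $h$ uniformly and in $L^1$ as $\delta \to 0$. Hence the new volume $v_\delta$ and the new perimeter of $U$ tend to the old ones.

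We claim that, for small $\delta$, every $A \subset \RR$ of $h_\delta$-volume $v_\delta$ has larger perimeter than $U$. Otherwise, compactness and lower semicontinuity of perimeter would give a limit set $A$ with $\mu(A) = \Vol(U)$ and $\Per_\mu(A) \leq \Per(U)$, contrary to the Neck Lemma.

Fix such a $\delta$, and suppose that $\{X : X \cdot \theta \in A\}$ is isoperimetric of volume $v_\delta$ in $\RR^n$. Its normal is $\pm\theta$, so \eqref{eq:torque} shows that $\theta$ is either parallel or orthogonal to $e_1$. In the first case, $U \times \RR^{n-2}$ has smaller perimeter. In the second case, the perimeter is at least $I(v_\delta)$, and by \eqref{eq:facts} a vertical half-space has smaller perimeter. Both cases are impossible.
\end{proof}

It remains to prove the four lemmas, which we do in the next three sections.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Gap and Spreading Lemmas}
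%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the shift inequality of Kuelbs and Li \cite{kl}, and include its short proof.

\begin{lem}\label{lem:shift}
If $0 < \Vol(E) < 1$, then $|z_i - z_j| \leq |c_i - c_j|$ for all $i$ and $j$. If equality holds for some $i \neq j$, then $E$ is a vertical half-space.
\end{lem}

\begin{proof}
Let $i < j$, and put $t = z_j + c_j$ and $H = \{x < t\}$, so that $\gamma^j(H) = \gamma^j(E)$. The ratio $\rho = d\gamma^i / d\gamma^j$ is a strictly decreasing function of $x$. Therefore
$$\gamma^i(H) - \gamma^i(E) = \int (\mathbf{1}_H - \mathbf{1}_E) \big(\rho(x) - \rho(t)\big) \, d\gamma^j \geq 0,$$
with equality only if $E = H$. This says that $z_i \leq t - c_i = z_j + (c_j - c_i)$. Replacing $E$ by its complement changes the signs of $z_i$ and $z_j$, and gives the other inequality.
\end{proof}

\begin{proof}[Proof of Gap Lemma]
Let $d_i = c_{i+1} - c_i$. The half-space $\{x > t\}$ has $z_i = c_i - t$. Its list has gaps $(d_1, \dots, d_{N-1})$ and weights $(p_1, \dots, p_N)$. For the half-space $\{x < t\}$, both sequences are reversed. In each family there is one half-space with the volume of $E$, and we must choose between the two.

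Suppose that $N = 2$. We choose the half-space whose weights are in the same order as those of $E$. Then \eqref{eq:gaps} is Lemma \ref{lem:shift}. In the other two cases the weights are equal, so only the gaps matter.

Suppose that $N = 3$. If $z_2$ lies between $z_1$ and $z_3$, then the gaps of $E$ are $|z_1 - z_2| \leq d_1$ and $|z_2 - z_3| \leq d_2$, in some order. If $z_2$ is the largest of the three numbers, then
\begin{align*}
u_3 - u_2 &= \min\{z_2 - z_1, z_2 - z_3\} \leq \min\{d_1, d_2\}, \\
u_2 - u_1 &\leq \max\{z_2 - z_1, z_2 - z_3\} \leq \max\{d_1, d_2\}.
\end{align*}
If $z_2$ is the smallest, the same bounds hold with the two gaps exchanged. In every case the gaps of $E$ are bounded termwise by $(d_1,d_2)$ or by $(d_2,d_1)$, as required.

Suppose that all $d_i$ are equal to $d$. If $u_k < u_{k+1}$, then the indices are divided into the two nonempty classes $\{i : z_i \leq u_k\}$ and $\{i : z_i \geq u_{k+1}\}$. Some consecutive indices $i$ and $i+1$ lie in different classes, so
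$$u_{k+1} - u_k \leq |z_{i+1} - z_i| \leq d.$$
Hence either half-space will do.

Lastly, if $u = w$, then $u_N - u_1 = c_N - c_1$. Thus $|z_i - z_j| = c_N - c_1 \geq |c_i - c_j|$ for some $i \neq j$, and equality holds in Lemma \ref{lem:shift}.
\end{proof}

The Spreading Lemma is an instance of the majorization principle for concave functions, and we prove it directly.

\begin{proof}[Proof of Spreading Lemma]
Put $\Delta_k = \Phi(w_k) - \Phi(u_k)$, so that $\sum q_k \Delta_k = 0$. By \eqref{eq:gaps}, the sequence $w_k - u_k$ is nondecreasing. Let $r$ be the first index with $w_r \geq u_r$, which exists because the $\Delta_k$ cannot all be negative. Then $\Delta_k < 0$ for $k < r$ and $\Delta_k \geq 0$ for $k \geq r$. Since $u$ is nondecreasing,
$$(u_k - u_r) \Delta_k \geq 0 \qquad \text{for all } k.$$
The function $I$ is strictly concave and $I'(\Phi(u_k)) = -u_k$. Hence $\varphi(w_k) \leq \varphi(u_k) - u_k \Delta_k$, with equality only if $w_k = u_k$. Summing, we obtain
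$$\sum q_k \varphi(w_k) \leq \sum q_k \varphi(u_k) - \sum q_k (u_k - u_r) \Delta_k \leq \sum q_k \varphi(u_k),$$
with equality only if $u = w$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Translation Lemma}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The operator associated with $Q$ is
$$Lu = \Delta_\Sigma u - \nabla_\Sigma W \cdot \nabla_\Sigma u + \big(|B|^2 + \nabla^2 W(\nu,\nu)\big) u.$$
For $e \in \RR^n$, put $u_e = \nu \cdot e$. The first variation equation implies that
\begin{equation}\label{eq:jacobi}
L u_e = \nabla^2 W(\nu, e)
\end{equation}
(see the Appendix, Lemma \ref{lem:jacobi}). Thus $M(e,e') = \int u_e \, L u_{e'} \, d\sigma$. Both assertions of the Translation Lemma will follow by integrating by parts. Since $\Sigma$ may be unbounded and may have singularities, we need an integrability statement first.

\begin{lem}\label{lem:L2}
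We have $\int_\Sigma |B|^2 \, d\sigma < \infty$.
\end{lem}

\begin{proof}
Fix $\psi \in C_c^\infty(\Sigma)$ with $\int \psi \, d\sigma = 1$, and let
$$g_j = \eta_j - \Big( \int \eta_j \, d\sigma \Big) \psi.$$
These functions have mean zero, and they are bounded in the weighted space $H^1(\Sigma, \sigma)$ because $\sigma(\Sigma) < \infty$. Since $Q(g_j) \geq 0$ and $\nabla^2 W$ is bounded, the integrals $\int |B|^2 g_j^2 \, d\sigma$ are bounded. Outside the support of $\psi$ we have $g_j \to 1$, and on this support $B$ is bounded. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Translation Lemma]
Let $e$ and $e'$ be unit vectors, and write $u = u_e$ and $w = u_{e'}$. Then $|u|, |w| \leq 1$ and $|\nabla_\Sigma u|, |\nabla_\Sigma w| \leq |B|$. Integration by parts gives
$$\int \eta_j^2 \, (u Lw - w Lu) \, d\sigma = -2 \int \eta_j \nabla_\Sigma \eta_j \cdot (u \nabla_\Sigma w - w \nabla_\Sigma u) \, d\sigma.$$
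The right side is at most $4 \|\nabla_\Sigma \eta_j\|_{L^2(\sigma)} \|B\|_{L^2(\sigma)}$ in absolute value, so it tends to $0$. By \eqref{eq:jacobi} and dominated convergence, the left side tends to $M(e,e') - M(e',e)$. Hence $M$ is symmetric.

Integrating by parts again, we find that
$$Q(\eta_j u_e) = \int u_e^2 \, |\nabla_\Sigma \eta_j|^2 \, d\sigma - \int \eta_j^2 \, u_e \, L u_e \, d\sigma.$$
This tends to $-M(e,e)$, uniformly over unit vectors $e$. Suppose that $M$ is positive definite on a plane $\Pi$. Then, for some $j$, we have $Q(\eta_j u_e) < 0$ for all unit vectors $e \in \Pi$. The linear function $e \mapsto \int \eta_j u_e \, d\sigma$ vanishes at one of these vectors, and this contradicts Theorem \ref{thm:known}(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Neck Lemma}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When $R$ is large, the density consists of three bumps joined by thin necks at $x = \pm R$. For the volume in question, it is best to use only the middle bump, which is the lightest. A set bounded by vertical lines must then pay roughly for one full cut across a neck. The half-strip $U$ cuts both necks, but it cuts only the fraction $t$ of each. We now make this precise.

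Write $p = p_2$ and $q = \min\{p_1, p_3\}$, so that $p < q$ and $p < 1/3$. Put $\varepsilon = \varphi(R)$. All limits below are taken as $R \to \infty$. Since $\Phi(-R) \leq \varepsilon / R$, we have
$$\mu\big((-R,R)\big) = p + o(\varepsilon), \qquad h(-R) + h(R) = (1+p) \varepsilon + o(\varepsilon).$$
Therefore $v := \Vol(U) = pt + o(\varepsilon)$, and
\begin{equation}\label{eq:perU}
\Per(U) = p I(t) + t (1+p) \varepsilon + o(\varepsilon).
\end{equation}

Suppose that the lemma fails along a sequence of values of $R$ tending to infinity. For each of them, choose $A \subset \RR$ with $\mu(A) = v$ and $\Per_\mu(A) \leq \Per(U)$. Let $b_i$ and $P_i$ be the measure and the perimeter of $A$ with respect to the $i$th Gaussian, so that $P_i \geq I(b_i)$. Let
$$m = p_1 b_1 + p_3 b_3 = v - p b_2$$
be the volume of $A$ carried by the outer terms. For large $R$ we have $0 \leq m \leq v < p$. Since $I(s)/s$ is decreasing and $p_1, p_3 \geq q$,
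\begin{equation}\label{eq:outer}
p_1 P_1 + p_3 P_3 \geq q I(p_1 b_1 / q) + q I(p_3 b_3 / q) \geq q I(m/q).
\end{equation}

\begin{lem}\label{lem:middle}
We have $m \to 0$, and
\begin{equation}\label{eq:perA}
\Per_\mu(A) \geq p I(t) + \tfrac{1}{2} (p_1 P_1 + p_3 P_3) + p \big(P_2 - I(b_2)\big) - o(\varepsilon).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:outer} and the concavity of $I$,
\begin{align*}
\Per_\mu(A) &\geq q I(m/q) + p I\big((v-m)/p\big) \\
&\geq p I(v/p) + \frac{m}{v} \big( q I(v/q) - p I(v/p) \big).
\end{align*}
The last bracket tends to $q I(pt/q) - p I(t)$, which is positive because $q > p$. On the other hand, $\Per_\mu(A) \leq p I(v/p) + o(1)$ by \eqref{eq:perU}. Hence $m \to 0$, and so $b_2 \to t$.

The function $I$ is Lipschitz near $t$, and $I(s)/s \to \infty$ as $s \to 0$. For a constant $C$ and all large $R$, it follows that
$$p I(t) - p I(b_2) \leq C m + o(\varepsilon) \leq \tfrac{1}{2} q I(m/q) + o(\varepsilon).$$
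Together with \eqref{eq:outer}, this gives \eqref{eq:perA}.
\end{proof}

\begin{proof}[Proof of Neck Lemma]
The second and third terms on the right of \eqref{eq:perA} are nonnegative. We show that one of them is at least $p \varepsilon / 2 - o(\varepsilon)$.

Suppose that $A$ has a boundary point $x$ with $R \leq |x| \leq 3R$. This point is within distance $R$ of an outer center, so $P_1 \geq \varepsilon$ or $P_3 \geq \varepsilon$. The second term is then at least $q \varepsilon / 2$.

Suppose that there is no such point. Since $b_1$ and $b_3$ tend to $0$, the set $A$ does not meet $\{R \leq |x| \leq 3R\}$ when $R$ is large. Then $A' = A \cap (-R,R)$ is a finite union of intervals, all of whose endpoints are boundary points of $A$. Its standard Gaussian measure is
$$t' = b_2 + O(\Phi(-3R)) = b_2 + o(\varepsilon),$$
and $0 < t' \leq 1/3$ for large $R$. The two half-lines $(-\infty, \inf A')$ and $(\sup A', \infty)$ have total Gaussian measure at most $1 - t'$. Let $A''$ be the union of $A'$ with the one of smaller measure. Then
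$$t' \leq \gamma_1(A'') \leq \frac{1 + t'}{2} \leq 1 - t',$$
so $\Per_{\gamma_1}(A'') \geq I(t')$. Passing from $A'$ to $A''$ removes one boundary point, which lies in $(-R,R)$, and creates none. Hence
$$P_2 \geq \Per_{\gamma_1}(A') \geq I(t') + \varepsilon = I(b_2) + \varepsilon + o(\varepsilon).$$
The third term is therefore at least $p \varepsilon - o(\varepsilon)$.

In both cases,
$$\Per_\mu(A) \geq p I(t) + \tfrac{1}{2} p \varepsilon - o(\varepsilon).$$
But $t(1+p) < p/3$, so \eqref{eq:perU} shows that $\Per_\mu(A) > \Per(U)$ for large $R$. This contradicts the choice of $A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Computations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we verify \eqref{eq:facts} and \eqref{eq:jacobi}, and we prove Theorem \ref{thm:symmetrization}.

\begin{lem}\label{lem:hessian}
The relations \eqref{eq:facts} hold, and the first inequality is strict if $N \geq 3$.
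\end{lem}

\begin{proof}
The numbers $\pi_i(x) = p_i \varphi(x - c_i) / h(x)$ are positive and have sum $1$. Differentiating, we get $V' = x - \sum \pi_i c_i$ and
$$V'' = 1 - \Big( \sum \pi_i c_i^2 - \big( \sum \pi_i c_i \big)^2 \Big).$$
The bracket is the variance of a distribution which charges each $c_i$. It is therefore positive and at most $(c_N - c_1)^2/4$, and it can equal this bound only if $N = 2$.

Differentiating $J(F(x)) = h(x)$ gives $J'(F(x)) = -V'(x)$, and then $J''(F(x)) \, h(x) = -V''(x)$. Finally, the strict concavity of $I$ gives
$$J(F(x)) = \sum p_i \, I\big(\Phi(x - c_i)\big) < I\Big( \sum p_i \Phi(x - c_i) \Big) = I(F(x)). \qedhere$$
\end{proof}

\begin{lem}\label{lem:jacobi}
If $\operatorname{div}_\Sigma \nu - \nabla W \cdot \nu$ is constant on $\Sigma$, then $L u_e = \nabla^2 W(\nu, e)$.
\end{lem}

\begin{proof}
We use the convention $B(X,Y) = \nabla_X \nu \cdot Y$, and write $\kappa = \operatorname{div}_\Sigma \nu$. Let $e^\top = e - u_e \nu$. Then $\nabla_\Sigma u_e \cdot X = B(e^\top, X)$ for every tangent vector $X$, and the Codazzi equations give
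$$\Delta_\Sigma u_e = \nabla_\Sigma \kappa \cdot e^\top - |B|^2 u_e.$$
Differentiating the hypothesis in the direction $e^\top$ gives
$$\nabla_\Sigma \kappa \cdot e^\top = \nabla^2 W(\nu, e^\top) + B(e^\top, \nabla_\Sigma W) = \nabla^2 W(\nu, e^\top) + \nabla_\Sigma W \cdot \nabla_\Sigma u_e.$$
Hence $L u_e = \nabla^2 W(\nu, e^\top) + u_e \nabla^2 W(\nu,\nu) = \nabla^2 W(\nu, e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetrization}]
The volumes agree by Fubini's theorem. We may assume that $E$ has finite weighted perimeter. Let $\sigma$ be its weighted perimeter measure, let $\nu = (\nu_x, \nu_y)$ be its normal, and let $g$ be the density of $\mu_1$.

Testing against vector fields that depend only on $x$ shows that $m \in BV_{\mathrm{loc}}(\RR^k)$, and that $g \, Dm$ is the projection of $-\nu_x \sigma$ to $\RR^k$. The coarea formula on $\partial E$ and the hypothesis $\PP_{\mu_2} \geq K$ give a bound for the sections. Thus, for every Borel set $Z \subset \RR^k$,
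$$\int_Z g \, d|Dm| \leq \int_{Z \times \RR^l} |\nu_x| \, d\sigma, \qquad \int_Z K(m) \, g \, dx \leq \int_{Z \times \RR^l} |\nu_y| \, d\sigma.$$
Consider the vector measure $\Lambda_m = (K(m) \, dx, Dm)$. By the triangle inequality, $|\int_Z g \, d\Lambda_m| \leq \sigma(Z \times \RR^l)$. Taking the supremum over partitions of $\RR^k$, we obtain
$$\int g \, d|\Lambda_m| \leq \Per_{\mu_1 \otimes \mu_2}(E).$$

If $m$ is smooth with values in $(0,1)$, then $E^\star$ is the subgraph of $G^{-1} \circ m$. Its weighted perimeter over an open set $Z$ is then $\int_Z g \, d|\Lambda_m|$. In general, let $\rho_\delta$ be a mollifier and put
$$m_\delta = \delta + (1 - 2\delta) \, m * \rho_\delta.$$
Since $K$ is bounded and continuous, $K(m_\delta) - K(m) * \rho_\delta \to 0$ in $L^1_{\mathrm{loc}}$. Hence, for every ball $Z$,
$$\limsup_{\delta \to 0} \int_Z g \, d|\Lambda_{m_\delta}| \leq \limsup_{\delta \to 0} \int_Z g \, |\Lambda_m * \rho_\delta| \, dx \leq \int_{\RR^k} g \, d|\Lambda_m|.$$
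The subgraphs of $G^{-1} \circ m_\delta$ converge to $E^\star$ in measure. By lower semicontinuity, the weighted perimeter of $E^\star$ in $Z \times \RR$ is at most $\Per_{\mu_1 \otimes \mu_2}(E)$. Letting $Z$ increase to $\RR^k$ completes the proof.
\end{proof}

\end{document}
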